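\documentclass{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\ACAO}{\mathrm{ACA}_0}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\LTT}{\mathrm{LTT}}
\newcommand{\LTTW}{\mathrm{LTT}_\mathrm{W}}
\newcommand{\LTTO}{\mathrm{LTT}_0}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\UTR}{\mathrm{UTR}}
\newcommand{\Ar}{\mathrm{A}}
\newcommand{\Lt}{\mathrm{L}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EN}{\mathrm{E}_\N}
\newcommand{\IndN}{\mathrm{Ind}_\N}
\newcommand{\Set}[1]{\mathrm{Set}(#1)}
\newcommand{\angles}[1]{\langle\!|#1|\!\rangle}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\R}{\mathsf{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{df}[thm]{Definition}
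\newproof{pf}{Proof}

\begin{document}

\begin{frontmatter}
\title{The Second Order Theorems of\\ Predicative Logic-Enriched Type Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logic-enriched type theory $\LTTW$ of Adams and Luo formalises the foundation of Weyl's \emph{Das Kontinuum}. Its authors showed that two fragments, in which recursion and induction are severely restricted, are conservative over $\ACAO$ and $\ACA$. We prove a conservativity theorem for the whole system: a formula of second order arithmetic, of any complexity, is provable in $\LTTW$ if and only if it follows from $\ACA$ together with arithmetical transfinite recursion along each ordinal below $\varepsilon_0$.

More generally, we determine the second order theorems of every subsystem obtained by bounding, independently, the type level of recursion and the type level of the quantifiers allowed in induction. We also show that the universe of small types may be closed under function types without adding second order theorems, either to $\LTTW$ or to the two fragments. This refutes one half of a conjecture of Adams and Luo.
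\end{abstract}
\end{frontmatter}

\section{Introduction}

In \emph{Das Kontinuum} \cite{weyl}, Weyl allows a set to be defined only by quantifying over basic objects such as numbers. He also allows operations to be iterated, including operations on sets of sets. Adams and Luo \cite{al:weyl} formalised these principles in a \emph{logic-enriched type theory} (LTT) called $\LTTW$. It has functions and sets of every finite order, recursion over every type, and induction for every proposition.

The main theorem of \cite{al} concerns two fragments of this system. Both confine recursion to the small types, which are built from $\N$ by products. In $\LTTO$, the quantifiers of an induction formula must range over small types; in $\LTTO^*$, they may also range over sets of numbers. The theorem says that these fragments are conservative over $\ACAO$ and $\ACA$ respectively. It does not cover Weyl's iteration of set operations.

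We shall remove both restrictions. To each type we assign a \emph{level}, which measures its use of sets. The types $\N$ and $(\N\to\N)\to\N$ have level 0, $\Set{\N}$ has level 1, and $\Set{\Set{\N}}$ has level 2. For $k,j\le\omega$, let $\LTT(k,j)$ allow recursion over types of level at most $k$, and induction for propositions whose quantifiers range over types of level at most $j$. Put
\[ \theta_0=\omega,\qquad \theta_{k+1}=\omega^{\theta_k},\qquad \theta_\omega=\varepsilon_0 . \]
Let $\TR({<}\theta)$ assert, separately for each $\alpha<\theta$, that arithmetical comprehension may be iterated along $\alpha$. Let $\UTR(\theta)$ assert this with the quantifier `for all $\alpha<\theta$' inside the theory.

\begin{thm}\label{thm:main}
Let $0\le k,j\le\omega$. A formula of second order arithmetic is provable in $\LTT(k,j)$ if and only if it is a theorem of
\[ \Ar(k,j)=\begin{cases}
\ACAO+\TR({<}\theta_k) & \text{if } j=0,\\
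\ACA+\TR({<}\theta_k) & \text{if } 1\le j\le k,\\
\ACA+\UTR(\theta_k) & \text{if } j>k.
\end{cases} \]
In particular, $\LTTW$ is a conservative extension of $\ACA+\TR({<}\varepsilon_0)$.
\end{thm}

The conservativity theorems of \cite{al} follow from the cases $(0,0)$ and $(0,1)$. The case $(0,\omega)$ shows that the restriction on induction in $\LTTO^*$ is unnecessary.

Adams and Luo also conjectured that closing the universe $U$ of small types under either $\to$ or $\mathrm{Set}$ would destroy their conservativity results \cite[Section 3.2]{al}. This is so for $\mathrm{Set}$. We shall show that it is false for $\to$ (Theorem \ref{thm:arrow}).

\subsection{Outline}
Section 2 defines the second order systems and discusses earlier work. Section 3 defines the LTTs and embeds $\Ar(k,j)$ in $\LTT(k,j)$. In Section 4 we construct a truth definition for an auxiliary $\lambda$-calculus, and in Section 5 we use it to prove conservativity. Section 6 deals with $\ACAO^+$ and with larger universes.

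\paragraph{Notation}
The letters $A,B,C$ stand for types, $K,L,M,N$ for terms of an LTT, $P,Q$ for names of small propositions, and $\phi,\psi$ for propositions. Terms of the auxiliary calculus are written $t,u,p,q$. We write $[M/x]X$ for substitution and $v[x:=b]$ for an updated valuation. The letters $\alpha,\beta,\gamma$ range over the usual notations for ordinals below $\varepsilon_0$. We put $\omega_0(n)=n$ and $\omega_{k+1}(n)=\omega^{\omega_k(n)}$, so that $\theta_k=\sup_n\omega_k(n)$ for finite $k$.

\section{Background}

\subsection{Subsystems of Second Order Arithmetic}

The system $\ACAO$, in the language $\Lt$ of second order arithmetic, consists of the basic axioms of arithmetic, arithmetical comprehension and induction for sets. The system $\ACA$ adds induction for all formulas \cite{simpson}. By Gentzen's argument, $\ACAO$ proves transfinite induction for arithmetic formulas along each fixed ordinal below $\varepsilon_0$.

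\begin{df}
Let $\psi(x,\beta,Y)$ be an arithmetic formula, possibly with further number and set parameters. Put $Y^\beta=\{(x,\gamma)\in Y\mid\gamma<\beta\}$, and let $H_\psi(\alpha,Y)$ be the arithmetic formula
\[ Y=\{(x,\beta)\mid \beta<\alpha\wedge\psi(x,\beta,Y^\beta)\} . \]
The schema $\TR(\alpha)$ consists of the universal closures of the formulas $\exists Y H_\psi(\alpha,Y)$. The schema $\TR({<}\theta)$ is the union of the $\TR(\alpha)$ for $\alpha<\theta$. The schema $\UTR(\theta)$ consists of the universal closures of the formulas $\forall\alpha<\theta\,\exists Y H_\psi(\alpha,Y)$.
\end{df}

Thus $\ACAO+\TR(\omega)$ is $\ACAO^+$, and $\ACA+\TR({<}\varepsilon_0)$ is the system usually called $(\Pi^0_1\text{-CA})_{<\varepsilon_0}$. Note that $\ACAO$ proves $\TR({<}\omega)$, and that $\ACA$ proves $\UTR(\omega)$ by induction.

\paragraph{Remark}
For an infinite ordinal $\alpha\le\varepsilon_0$, let $\mathcal{S}_\alpha$ consist of the sets recursive in the iterated jump $\emptyset^{(\alpha\cdot m)}$ for some finite $m$. An arithmetic hierarchy of length at most $\alpha$ with parameter $X$ is recursive in $X^{(\alpha\cdot 2)}$. So $\mathcal{S}_\alpha$ is an $\omega$-model of $\ACA$ that is closed under such hierarchies and omits $\emptyset^{(\alpha\cdot\omega)}$.

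These models show that the theories in Theorem \ref{thm:main} increase strictly with $k$. They also show that $\ACA+\TR({<}\theta_k)$ does not prove $\UTR(\theta_k)$ for $1\le k<\omega$. A proof of the instance for the Turing jump would use $\TR(\alpha)$ for a single $\alpha<\theta_k$, and $\alpha\cdot\omega<\theta_k$.

\subsection{Earlier Work}

The conclusion of \cite{al} announces a result of Adams and Setzer: the proof-theoretic ordinal of $\LTTW$ is $\varphi_{\varepsilon_0}(0)$. We know of no published proof. This ordinal does not determine the second order theorems of the system. For a different formalisation of Weyl's foundation, see Avron \cite{avron}.

The closest result is due to Feferman \cite{feferman}; see also \cite[Section 8]{af}. Arithmetic in all finite types, with the non-constructive $\mu$-operator and quantifier-free choice, is conservative over $(\Pi^0_1\text{-CA})_{<\varepsilon_0}$ for $\Pi^1_2$ sentences. His system proves $\Sigma^1_1$ choice, so that result cannot be extended to all sentences. At the bottom of the scale, Hunter \cite{hunter} used a term model to prove that the higher order system $\ACAO^\omega$ is conservative over $\ACAO$ for all sentences.

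The bound $\varepsilon_0$, and the method of obtaining it by unfolding recursors and eliminating cuts, come from Tait \cite{tait} and Feferman. Beckmann and Weiermann \cite{bw} carry out such an analysis with infinite derivations about finite terms, as we shall. The correspondence between type levels and towers of $\omega$'s is familiar from G\"odel's T \cite{tait,parsons}. What we add is conservativity for all formulas in the presence of higher type recursion and induction, with the exact answer for each pair $(k,j)$.

\section{Logic-Enriched Type Theories}

\subsection{$\LTTW$}

The types, terms, names of small propositions, and propositions are given by
\begin{align*}
A &::= \N \mid A\times A\mid A\to A\mid U\mid T(M)\mid\Set{A}\\
M &::= x\mid 0\mid \mathrm{s}M\mid \EN([x]A,M,[x,y]M,M)\mid (M,M)\mid\pi_1M\mid\pi_2M\\
&\qquad\mid\lambda x{:}A.M\mid MM\mid\hat\N\mid M\hat\times M\mid\{x{:}A\mid P\}\\
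P &::= M\hat=_M M\mid\hat\bot\mid P\hat\supset P\mid\hat\forall x{:}M.P\mid M\hat\in_A M\\
\phi &::= M=_M M\mid\bot\mid\phi\supset\phi\mid\forall x{:}A.\phi\mid V(P).
\end{align*}
Pairs, projections, abstractions and applications carry type labels, which we suppress. Function types are not dependent. The rules are listed in \cite[Appendix A]{al}. Besides the structural, formation, typing and congruence rules, they are the following.
\begin{itemize}
\item A term $K:U$ names the small type $T(K)$, with $T(\hat\N)=\N$ and $T(K\hat\times L)=T(K)\times T(L)$. The proposition $M=_KN$ may be formed when $M,N:T(K)$.
\item $V(P)$ is the proposition named by $P$. The operation $V$ commutes with equality and the connectives, and $V(\hat\forall x{:}K.P)=\forall x{:}T(K).V(P)$. We write $M\in N$ for $V(M\hat\in_A N)$.
\item There are $\beta$-rules for pairs and functions, and $(M\hat\in_A\{x{:}A\mid P\})=[M/x]P$.
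\item The term $f(N)\equiv\EN([x]C,L,[x,y]M,N)$ has type $[N/x]C$, and satisfies $f(0)=L$ and $f(\mathrm{s}N)=[N/x,f(N)/y]M$. We call this \emph{recursion over $C$}.
\item Entailments $\Gamma\vdash\Phi\Rightarrow\phi$ are derived by classical predicate logic, reflexivity, substitution of equals (subst), and induction $(\IndN)$. Two $\eta$-rules allow $(\pi_1M,\pi_2M)$ and $\lambda x{:}A.Mx$ to be replaced by $M$ in any proposition.
\end{itemize}
A formula $\phi$ of $\Lt$ is translated to a proposition $\angles{\phi}$ by reading its variables as ranging over $\N$ and $\Set{\N}$, and defining $+$ and $\cdot$ by recursion. We say that an LTT \emph{proves} $\phi$ if it derives $\Gamma\vdash{}\Rightarrow\angles{\phi}$, where $\Gamma$ declares the free variables of $\phi$.

\subsection{The Subsystems $\LTT(k,j)$}

\begin{df}[Level]
Put $\ell(\N)=\ell(U)=\ell(T(M))=0$, and
\begin{gather*}
\ell(A\times B)=\max(\ell(A),\ell(B)),\qquad \ell(\Set{A})=\ell(A)+1,\\
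\ell(A\to B)=\begin{cases}0&\text{if }\ell(B)=0,\\ \max(\ell(A)+1,\ell(B))&\text{otherwise.}\end{cases}
\end{gather*}
\end{df}

\begin{df}
The system $\LTT(k,j)$ is $\LTTW$ with the axiom $0\ne\mathrm{s}M$ added, and with two restrictions. In the rules for recursion over $C$, we require $\ell(C)\le k$. In $(\IndN)$, we require $\ell(A)\le j$ for each quantifier $\forall x{:}A$ in the induction proposition. The types of free variables are unrestricted.
\end{df}

The added axiom is provable in $\LTTW$ \cite{al:weyl}, so we identify $\LTTW$ with $\LTT(\omega,\omega)$.

The systems $\LTTO$ and $\LTTO^*$ have the same added axiom, and allow recursion only over types $T(K)$. Induction is allowed in $\LTTO$ for propositions $V(P)$, and in $\LTTO^*$ for propositions whose quantifiers range over types $T(K)$ and $\Set{\N}$. Both also restrict (subst) and the $\eta$-rules. Hence $\LTTO\subseteq\LTT(0,0)$ and $\LTTO^*\subseteq\LTT(0,1)$.

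\subsection{Embedding $\Ar(k,j)$ in $\LTT(k,j)$}

Put $S_1=\Set{\N}$ and $S_{i+1}=S_i\to S_i$, so that $\ell(S_i)=i$. We shall build long hierarchies by iteration at these types. The natural correctness proof uses induction with quantifiers over the $S_i$. To obtain a proof when $j=0$, we replace these by quantifiers over countable families.

Write $x\doteq y$ for $\forall Z{:}\Set{A}.(x\in Z\leftrightarrow y\in Z)$, where $x,y:A$. By comprehension, all small propositions and all terms respect $\doteq$ at the types $S_i$.

\begin{lm}\label{lm:hull}
Let $1\le k<\omega$. Let $O_1,\dots,O_r$ be terms of $\LTT(k,0)$ in some context, each taking a number and finitely many arguments from $S_1,\dots,S_k$ to a value in one of these types. There are terms $N_i:\N\to\N\to S_i$ for $1\le i\le k$ such that $\LTT(k,0)$ proves that the classes
\[ \CC_i=\{x:S_i\mid\exists d,a{:}\N.\ x\doteq N_i\,d\,a\} \]
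are closed under $O_1,\dots,O_r$, for every value of the number argument.
\end{lm}

\begin{pf}
Use recursion on $d$ over $(\N\to S_1)\times\dots\times(\N\to S_k)$, which has level $k$, to arrange that
\begin{align*}
N_i\,(d+1)\,(2b)&\doteq N_i\,d\,b,\\
N_i\,(d+1)\,(2\langle l,n,b_1,\dots,b_p\rangle+1)&\doteq O_l\,n\,(N_{i_1}d\,b_1)\cdots(N_{i_p}d\,b_p)
\end{align*}
whenever $O_l$ has argument types $S_{i_1},\dots,S_{i_p}$ and value type $S_i$. The remaining values are arbitrary. The case distinctions are primitive recursive. They are therefore definable with $\EN$ over $S_i$, and the displayed equations follow by (subst).

For a fixed $Z$, induction on $e$ proves the small proposition
\[ N_i\,(d+e)\,(2^eb)\in Z\leftrightarrow N_i\,d\,b\in Z . \]
So any $p$ members of the classes may be represented with the same $d$. The second equation now gives closure under $O_l$.\qed
\end{pf}

\begin{thm}\label{thm:embed}
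$\LTT(k,j)$ proves every theorem of $\Ar(k,j)$.
\end{thm}

\begin{pf}
The axioms of $\ACAO$, and those of $\ACA$ if $j\ge1$, are provable by \cite[Section 3.3]{al}. This settles the case $k=0$. The case $k=\omega$ follows from the finite cases. So let $1\le k<\omega$, and fix an arithmetic formula $\psi$ and its parameters.

Let $G_1(\alpha,Y)$ be the following arithmetic statement:
\begin{quote}
if $\alpha<\theta_k$, then $\{n\mid 2n\in Y\}=\{\beta\mid\beta<\alpha\}$ and $H_\psi(\alpha,\{n\mid 2n+1\in Y\})$.
\end{quote}
Such a set $Y$ records its own length. Hence there is a term $F:S_2$, defined by arithmetical comprehension, that adds the next stage: $G_1(\alpha,Y)$ implies $G_1(\alpha+1,FY)$.

Put $\alpha*_1\beta=\alpha+\beta$, $\alpha*_2\beta=\alpha\cdot\beta$, and $\alpha*_i\beta=\alpha^\beta$ for $i\ge3$. For $1\le i\le k$, define
\[ G_{i+1}(\beta,f)\ \equiv\ \beta\ge1\wedge\forall\alpha\,\forall x\in\CC_i\,\bigl(G_i(\alpha,x)\supset G_i(\alpha*_i\beta,fx)\bigr). \]
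We shall read this in two ways. In the \emph{full reading}, $\CC_i$ is all of $S_i$. In the \emph{countable reading}, $\CC_i$ is given by Lemma \ref{lm:hull}, and we express the quantifier by putting $N_i\,d\,a$ for $x$ and quantifying over $d$ and $a$. In the countable reading every $G_i$ is small.

Define $\lim_n x_n$ to be the union at type $S_1$, and put $\lim_nf_n=\lambda x.\lim_nf_nx$ at type $S_{i+1}$. For $i\le k$, recursion over $S_i$ gives the term
\[ I_i\equiv\lambda f{:}S_{i+1}.\,\lambda x{:}S_i.\,\textstyle\lim_n f^n(x)\ :\ S_{i+2}. \]

\emph{Claim 1.} If $(\alpha_n)$ is non-decreasing with supremum $\alpha$, and $G_i(\alpha_n,x_n)$ for all $n$, then $G_i(\alpha,\lim_nx_n)$.

For $i=1$, suppose $\alpha<\theta_k$. By transfinite induction the hierarchies $x_n$ agree on their common stages, so their union is a hierarchy of length $\alpha$. The step from $i$ to $i+1$ holds because limits are pointwise, and $\alpha*_i\beta$ is non-decreasing and continuous in $\beta$. (When $i\ge2$, only $\alpha\ge1$ is involved.)

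\emph{Claim 2.} If $G_{i+1}(\beta,f)$, and $f^n(x)\in\CC_i$ for all $n$ and all $x\in\CC_i$, then $G_{i+1}(\beta*_{i+1}\omega,I_if)$.

Let $x\in\CC_i$ and $G_i(\alpha,x)$. The laws of ordinal arithmetic give
\[ \alpha*_i(\beta*_{i+1}0)=\alpha,\qquad \alpha*_i(\beta*_{i+1}(n+1))=(\alpha*_i(\beta*_{i+1}n))*_i\beta . \]
So $G_i(\alpha*_i(\beta*_{i+1}n),f^n(x))$ follows by induction on $n$, and we apply Claim 1. This induction is always permitted in the countable reading. It is permitted in the full reading if $j\ge i-1$.

Now put
\[ K_1=\emptyset,\quad K_2=F,\quad K_{i+2}=I_i\ \ (1\le i<k),\qquad W_0=K_{k+1},\quad W_{m+1}=I_kW_m . \]
Assume that $K_i\in\CC_i$ for $i\le k$, and that the classes are closed under $(n,f,x)\mapsto f^n(x)$ for $f\in\CC_{i+1}$, $x\in\CC_i$ and $i<k$. We have $G_1(0,K_1)$ and $G_2(1,K_2)$. Claim 2 gives $G_i(\omega,K_i)$ for $3\le i\le k+1$.

Let $\gamma_m=\omega^m$ if $k=1$, and $\gamma_m=\omega^{\omega^m}$ otherwise. Then $G_{k+1}(\gamma_0,W_0)$ and $\gamma_{m+1}=\gamma_m*_{k+1}\omega$. Applying the definition of the $G_i$ a total of $k$ times, we obtain
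\begin{equation}\label{eq:tower}
G_{k+1}(\gamma_m,W)\supset G_1(\omega_k(m),\,W K_k\cdots K_1).
\end{equation}

For a fixed $m$, use the countable reading. Include among the operations of Lemma \ref{lm:hull} those just assumed, and also $(n,x)\mapsto W_l^n(x)$ for each $l<m$. Then $m$ applications of Claim 2 give $G_{k+1}(\gamma_m,W_m)$. By (\ref{eq:tower}), $\LTT(k,0)$ proves $\TR(\omega_k(m))$. Shorter hierarchies are obtained by restriction.

If $j>k$, use the full reading. Claim 2 and induction on $m$ prove
\[ \forall m\,\exists W{:}S_{k+1}.\,G_{k+1}(\gamma_m,W), \]
and (\ref{eq:tower}) gives $\UTR(\theta_k)$.\qed
\end{pf}

\section{A Calculus of Small Propositions}\label{sec:calculus}

\subsection{Informal Explanation}

No rule of $\LTTW$ computes a number from the truth value of a proposition. We can therefore split every term into a numerical part and a set part. The numerical part is a term of G\"odel's T, which can be interpreted arithmetically. The set part is a term of a calculus $\Lambda_k$, in which numbers serve only as indices. A closed proposition of $\Lambda_k$ unfolds to an infinitary formula of height below $\theta_k$, and transfinite recursion gives it a truth value.

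We shall expand a model of $\Ar(k,j)$ by taking closed terms of $\Lambda_k$ as the higher type objects. Induction holds in the expansion wherever the ranges of the quantifiers are definable in the original model. If $j>k$, we take all the terms of the model, including the nonstandard ones. If $j\le k$, some of these may be too high to evaluate, while the standard terms do not form a definable class. We then use a class in between, which is definable at all levels up to $k$.

\subsection{Terms and Conversion}

Fix $k<\omega$, and a model $\MM$ of one of the following two kinds.
\begin{itemize}
\item A \emph{uniform} model satisfies $\ACA+\UTR(\theta_k)$. Its \emph{available} ordinals are its notations $\alpha<\theta_k$.
\item A \emph{bounded} model satisfies $\ACAO+\TR(\omega_k(c)+1)$ for a specified nonstandard number $c$. Its available ordinals are its notations $\alpha\le\omega_k(c)$.
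\end{itemize}
In both cases, arithmetic transfinite induction and recursion are possible up to and including any available ordinal. Except where we speak of standard objects, the definitions and proofs of this section take place inside $\MM$.

\begin{df}[$\Lambda_k$]
The \emph{sorts} and their levels are given by
\begin{gather*}
\sigma::=o\mid\iota\to\sigma\mid\sigma\to\sigma,\\
\ell(o)=1,\qquad\ell(\iota\to\sigma)=\ell(\sigma),\qquad\ell(\sigma\to\tau)=\max(\ell(\sigma)+1,\ell(\tau)).
\end{gather*}
The symbol $\iota$ is not a sort. An argument place marked $\iota$ is filled by an \emph{index}: an expression built from index variables $a,b,\dots$, numerals, and symbols for number-theoretic functions of $\MM$. We identify two indices if they have the same value under every assignment.

\emph{Terms} are built from sorted variables and constants, by application to terms or indices and by abstraction over either kind of variable. The \emph{logical constants} are
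\[ \Z:\iota\to o,\qquad {\supset}:o\to o\to o,\qquad\forall:(\iota\to o)\to o , \]
where $\Z\,i$ is to mean $i=0$. For each list $\vec\sigma=\sigma_1,\dots,\sigma_n$ of sorts of level at most $k$, and $1\le l\le n$, there is also a \emph{recursor}
\[ \R_l:\vec\sigma\to(\iota\to\vec\sigma\to\sigma_1)\to\dots\to(\iota\to\vec\sigma\to\sigma_n)\to\iota\to\sigma_l . \]
Reduction is generated by $\beta$ and $\eta$ for both kinds of variable, and by
\[ \R_l\,\vec t\,\vec u\,0\ \rhd\ t_l,\qquad \R_l\,\vec t\,\vec u\,(i+1)\ \rhd\ u_l\,i\,(\R_1\vec t\,\vec u\,i)\cdots(\R_n\vec t\,\vec u\,i). \]
We write $\approx$ for convertibility. Note that $\Lambda_0$ has no recursors.
\end{df}

A term is coded by a finite syntax tree and a \emph{table}, which is a set coding the sequence of functions that its symbols denote. Every table is to contain successor and predecessor, so the terms over a table are closed under reduction. Two tables can be merged. For terms over a fixed table, all the notions above are arithmetic in that table.

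\begin{lm}\label{lm:cr}
Reduction is confluent. In particular, suppose $h\,\vec u\approx h'\,\vec u'$ at sort $o$, where $h,h'$ are variables or logical constants. Then $h=h'$, corresponding indices are equal, and corresponding terms are convertible.
\end{lm}

\begin{pf}
An index has the form $i+1$ exactly when it is everywhere positive, and $i$ is then unique. This condition and the condition of being $0$ exclude each other, and both are preserved by substitution. The recursor rules are left-linear, they do not overlap with $\beta$, and indices contain no redexes. So the parallel reduction argument of Tait and Martin-L\"of \cite[Section 3.2]{barendregt} proves that $\beta\R$-reduction is confluent.

As usual, $\eta$-reduction is confluent and commutes with $\beta$-reduction \cite[Section 3.3]{barendregt}. It also commutes with the recursor rules. The only possible overlap is in $\lambda a.\R_l\vec t\,\vec u\,a$, and the index $a$ is neither $0$ nor everywhere positive. The Hindley--Rosen lemma gives confluence. All these arguments use only inductions that are arithmetic in the table.

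The second statement follows because a reduction of $h\,\vec u$ can act only inside the arguments.\qed
\end{pf}

By confluence, convertibility does not depend on the table over which two terms are written.

A term is \emph{long normal} if it has the form $\lambda\vec z.\,h\,\vec u$, where $h$ is a variable or constant, $h\,\vec u$ has sort $o$, and the terms among $\vec u$ are long normal. Every term is $\beta\eta$-convertible to a long normal one. This is weak normalisation for the simply typed $\lambda$-calculus, with the recursors treated as inert constants, and is provable in primitive recursive arithmetic. The \emph{size} of a term is the number of occurrences in it of constants and sorted variables, not counting binders.

A term is \emph{standard} if its sorts are standard and its syntax tree, apart from the indices, is standard. Normalisation does not inspect the values of indices, so a standard term has a standard long normal form.

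\subsection{Heights}

In this subsection we fix a table, terms have no free index variables, and all heights are assumed to be available ordinals. A \emph{generic list} for $t$ is a list $\vec e$ of numerals and distinct variables not free in $t$, such that $t\,\vec e$ has sort $o$.

\begin{df}
For $r\le k$, we define $\vdash^\alpha_rt$ by recursion on $\alpha$. We write $\vdash^{<\alpha}_rt$ if $\vdash^\beta_rt$ for some $\beta<\alpha$. If $t$ has sort $o$, then $\vdash^\alpha_rt$ holds in the following two cases.
\begin{description}
\item[(Head)] $t\approx h\,\vec u$, where $h$ is a variable or logical constant, and $\vdash^{<\alpha}_ru$ for each term $u$ among $\vec u$.
\item[(Cut)] $t\approx[\vec u/\vec x]p$, where $\vec x$ is a nonempty list of variables of level at most $r$, $\vdash^{<\alpha}_rp$, and $\vdash^{<\alpha}_ru$ for each $u$ among $\vec u$.
\end{description}
At other sorts, $\vdash^\alpha_rt$ means that $\vdash^\alpha_rt\,\vec e$ for every generic list $\vec e$.
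\end{df}

This is an arithmetic recursion. The relation is monotone in $\alpha$, and invariant under conversion and under permutations of variables. It is preserved when the table is enlarged. When $r=0$, (Cut) never applies.

\begin{lm}\label{lm:height}
Let $t$ be long normal, of size at most $n$. If $k=0$, then $\vdash^n_0t$. If $k\ge1$, then $\vdash^{\omega\cdot n}_kt$.
\end{lm}

\begin{pf}
We use induction on $n$. Applied to a generic list, $t$ converts to a term $h\,\vec u$ whose term arguments are long normal and of size less than $n$. If $h$ is not a recursor, apply (Head).

Otherwise the term is $\R_l\,\vec t\,\vec u\,m\,\vec w$ for a numeral $m$. All the terms among $\vec t,\vec u,\vec w$ have height $\gamma=\omega\cdot(n-1)$. We show by induction on $m$ that $\vdash^{\gamma+m}_k\R_l\,\vec t\,\vec u\,m$ for all $l$. For $m=0$ the term converts to $t_l$. For the step, take a generic list $\vec e$ and fresh variables $\vec y$. Then
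\[ \R_l\,\vec t\,\vec u\,(m+1)\,\vec e\ \approx\ [\R_1\vec t\,\vec u\,m/y_1,\ \R_2\vec t\,\vec u\,m/y_2,\dots]\,(u_l\,m\,\vec y\,\vec e). \]
The variables $\vec y$ have level at most $k$, so (Cut) applies. At most one more (Cut) supplies the arguments $\vec w$. The resulting height is $\gamma+m+1<\omega\cdot n$.\qed
\end{pf}

\begin{lm}\label{lm:cut}
Let $r<k$.
\begin{enumerate}
\item Suppose that the variables $\vec x$ have level at most $r+1$, that $\vdash^\alpha_ru$ for each $u$ among $\vec u$, and that $\vdash^\beta_rt$. Then $\vdash^{\alpha+\beta}_r[\vec u/\vec x]t$.
\item If $\vdash^\alpha_{r+1}t$, then $\vdash^{2^\alpha}_rt$.
\end{enumerate}
\end{lm}

\begin{pf}
1. We use induction on $\beta$. By choosing fresh generic lists, we may assume that $t$ has sort $o$. Suppose the rule used is (Cut), or (Head) with a head outside $\vec x$. Then we rename any cut variables to fresh ones, apply the induction hypothesis to the premises, and use the same rule.

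In the remaining case $t\approx x_l\,\vec w$, and so $[\vec u/\vec x]t\approx u_l\,\vec w'$ where $\vec w'=[\vec u/\vec x]\vec w$. If $\vec w$ consists of numerals, it is generic for $u_l$ and we are done. Otherwise, the induction hypothesis gives $\beta'<\beta$ such that each term among $\vec w'$ has height $\alpha+\beta'$. Replace these terms by fresh variables to obtain a generic list $\vec e$, so that $\vdash^\alpha_ru_l\,\vec e$. The new variables have level less than that of $x_l$, hence at most $r$. Now (Cut) gives the result.

2. We use induction on $\alpha$, again at sort $o$. The case (Head) is immediate. In the case (Cut), the finitely many premises have a common height $\beta<\alpha$. The induction hypothesis and part 1 give the height $2^\beta+2^\beta\le2^\alpha$.\qed
\end{pf}

Since $2^{\omega\cdot n}=\omega^n$ and $2^\alpha\le\omega^\alpha$, it follows that for $k\ge1$
\begin{equation}\label{eq:collapse}
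\vdash^{\omega\cdot n}_kt\quad\text{implies}\quad\vdash^{\omega_k(n)}_0t .
\end{equation}

\subsection{Admissible Terms and Truth}

\begin{df}
If $\MM$ is uniform, every closed term is \emph{admissible}. If $\MM$ is bounded, the admissible terms are the closed terms $[\vec u/\vec x]t$ such that
\begin{itemize}
\item $t$ is standard, and its free variables $\vec x$ have level at most $k$;
\item each $u$ among $\vec u$ is closed, and satisfies $\vdash^{<\omega\cdot c}_ku$ over some table.
\end{itemize}
When $k=0$, the list $\vec x$ is necessarily empty.
\end{df}

\begin{lm}\label{lm:adm}
\begin{enumerate}
\item Substituting numerals and admissible terms for all the free variables of a standard term gives an admissible term.
\item If $t$ is admissible, then $\vdash^\alpha_0t$ for some available $\alpha$, over some table.
\item The admissible terms of a given sort form an $\Lt$-definable class, provided that $\MM$ is uniform or the sort has level at most $k$.
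\end{enumerate}
\end{lm}

\begin{pf}
In the uniform case, parts 1 and 3 are trivial. Part 2 follows from normalisation, Lemma \ref{lm:height} and (\ref{eq:collapse}).

Let $\MM$ be bounded. Part 1 holds because standard terms are closed under substitution. If $k=0$, part 2 is Lemma \ref{lm:height} and part 3 is vacuous. Let $k\ge1$. A standard term has a long normal form of standard size $n<c$, and so has height $\omega\cdot n<\omega\cdot c$. As $\omega\cdot c$ is a limit, at most one application of (Cut) shows that every admissible term $t$ satisfies $\vdash^{<\omega\cdot c}_kt$. Part 2 follows by (\ref{eq:collapse}).

Conversely, a closed term $u$ of level at most $k$ with $\vdash^{<\omega\cdot c}_ku$ is admissible, since it is $[u/x]x$. This characterisation proves part 3.\qed
\end{pf}

\begin{df}[Truth]
Over a given table, define sets $\TT_\alpha$ and $\FF_\alpha$ of closed terms of sort $o$ by recursion on available $\alpha$. Here $p,q,u$ are closed, and $n$ ranges over numerals.
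\begin{itemize}
\item $t\in\TT_\alpha$ iff $t\approx\Z\,0$; or $t\approx p\supset q$ with $p\in\FF_{<\alpha}$ or $q\in\TT_{<\alpha}$; or $t\approx\forall u$ with $u\,n\in\TT_{<\alpha}$ for all $n$.
\item $t\in\FF_\alpha$ iff $t\approx\Z\,n$ with $n\neq0$; or $t\approx p\supset q$ with $p\in\TT_{<\alpha}$ and $q\in\FF_{<\alpha}$; or $t\approx\forall u$ with $u\,n\in\FF_{<\alpha}$ for some $n$.
\end{itemize}
We call $t$ \emph{true} if $t\in\TT_\alpha$ for some available $\alpha$.
\end{df}

These sets increase with $\alpha$ and are closed under conversion. By confluence, the witnesses $p,q,u$ can be taken from a reduct of $t$. An induction on $\alpha$ then shows that membership does not depend on the table.

\begin{lm}\label{lm:truth}
Truth is $\Lt$-definable in $\MM$ and invariant under conversion. For admissible $p,q:o$ and $u:\iota\to o$:
\begin{enumerate}
\item $\Z\,n$ is true iff $n=0$;
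\item $p\supset q$ is true iff $p$ is not true or $q$ is true;
\item $\forall u$ is true iff $u\,n$ is true for all $n$;
\item $\{n\mid u\,n\text{ is true}\}$ is a set of $\MM$.
\end{enumerate}
\end{lm}

\begin{pf}
The first sentence is clear from the definition. We establish two facts by induction on $\alpha$.

First, $\TT_\alpha\cap\FF_\alpha=\emptyset$. If $t$ were in both, Lemma \ref{lm:cr} would show that both clauses concern the same connective, with convertible arguments. This is impossible for $\Z$, and otherwise puts some term in $\TT_\beta\cap\FF_\beta$ with $\beta<\alpha$.

Second, if $t:o$ is closed and $\vdash^\alpha_0t$, then $t\in\TT_\alpha\cup\FF_\alpha$. Indeed, $t\approx h\,\vec u$ by (Head). Passing to a common reduct, we may take $h\,\vec u$ to be closed. So $h$ is a logical constant, and the induction hypothesis applies to its arguments or their numerical instances.

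By Lemma \ref{lm:adm}, each admissible term of sort $o$ thus lies in exactly one of $\bigcup_\alpha\TT_\alpha$ and $\bigcup_\alpha\FF_\alpha$. Parts 1--3 follow by inspecting the clause that puts it there, using Lemma \ref{lm:cr}. For part 4, choose $\alpha$ with $\vdash^\alpha_0u$. Every $u\,n$ lies in $\TT_\alpha\cup\FF_\alpha$, so the set is $\{n\mid u\,n\in\TT_\alpha\}$.\qed
\end{pf}

\section{Conservativity of $\LTT(k,j)$ over $\Ar(k,j)$}\label{sec:cons}

We keep $k$ and $\MM$ as above. Expressions and derivations of the LTT are always standard.

\subsection{The Numerical Part of a Term}

Consider the simple types built from $\N$ by $\times$, $\to$ and $\mathrm{Set}$, with $\N\times\N$ identified with $\N$. The \emph{skeleton} of a type is the simple type obtained by replacing $U$ and every $T(M)$ with $\N$. Skeletons are unchanged by substitution, and the two equations for $T$ become identities. Induction on derivations therefore shows that equal types have the same skeleton. It also shows that the terms and propositions of a derivable judgement are simply well typed when types are replaced by skeletons. The interpretation below uses only this simple typing.

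We use the hereditarily effective operations \cite[Section 2.4]{troelstra}. Fix a primitive recursive bijective pairing of the numbers. For each type $A$, define an arithmetic partial equivalence relation $E_A$ in $\MM$ as follows.
\begin{itemize}
\item $E_\N$, $E_U$, $E_{T(M)}$ and $E_{\Set{A}}$ are equality.
\item $E_{A\times B}$ relates two numbers if their components are related by $E_A$ and $E_B$.
\item $E_{A\to B}$ relates two indices of partial recursive functions if they take $E_A$-related arguments to defined and $E_B$-related values.
\end{itemize}
Since $E_{\N\times\N}=E_\N$, the relation $E_A$ depends only on the skeleton of $A$. The quotients form an extensional model of G\"odel's T with surjective pairing. Each instance of this fact is provable in first order arithmetic, and so holds in $\MM$.

Each quotient is infinite in the sense of $\MM$, as the constant functions show. We identify it with the numbers of $\MM$ by listing the least members of its classes in increasing order. This listing is arithmetic, and is the identity at type $\N$.

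Give each LTT variable $x$ an index variable $a_x$. From a term $M$, form a term of T by replacing $\hat\N$, each $K\hat\times L$, and each $\{x{:}A\mid P\}$ with $0$, and each type $\Set{A}$ in the skeletons with $\N$. Its value in the model is an arithmetic function of the values $a_x$ of its free variables. We write $M^\flat$ for the corresponding index.

\subsection{The Set Part of a Term}

Application, abstraction and $\to$ are extended to lists in the usual way. Thus $\vec t\,\vec u$ is the list of the terms $t_l\,\vec u$, and $\vec\sigma\to\vec\tau$ is the list of the sorts $\vec\sigma\to\tau_l$.

\begin{df}\label{df:sharp}
To each type $A$ we assign a list of sorts $A^\sharp$. It is empty for $\N$, $U$ and $T(M)$, and
\[ (A\times B)^\sharp=A^\sharp,B^\sharp,\qquad(A\to B)^\sharp=\iota\to A^\sharp\to B^\sharp,\qquad\Set{A}^\sharp=\iota\to A^\sharp\to o . \]
To each variable $x:A$ we assign a list of variables $x^\sharp$ of sorts $A^\sharp$. To each term $M:A$ we assign a list $M^\sharp$ of standard terms of sorts $A^\sharp$, and to each $P$ a standard term $P^\sharp$ of sort $o$. If $A^\sharp$ is empty, so is $M^\sharp$. A pair is sent to the concatenation of two lists, and a projection to the appropriate sublist. Further,
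\begin{align*}
(\lambda x{:}A.M)^\sharp&=\lambda a_x\,x^\sharp.M^\sharp & (MN)^\sharp&=M^\sharp N^\flat N^\sharp\\
\{x{:}A\mid P\}^\sharp&=\lambda a_x\,x^\sharp.P^\sharp & (M\hat\in_AN)^\sharp&=N^\sharp M^\flat M^\sharp\\
(M\hat=_KN)^\sharp&=\Z\,|M^\flat-N^\flat| & \hat\bot^\sharp&=\Z\,1\\
(\hat\forall x{:}K.P)^\sharp&=\forall(\lambda a_x.P^\sharp) & (P\hat\supset Q)^\sharp&=P^\sharp\supset Q^\sharp .
\end{align*}
Finally, let $f(N)\equiv\EN([x]C,L,[x,y]M,N)$, with $x$ not free in $L$. Then
\[ f(N)^\sharp=\vec\R\ L^\sharp\ \bigl(\lambda a_x\,y^\sharp.\,[f(x)^\flat/a_y]M^\sharp\bigr)\ N^\flat , \]
where $\vec\R$ is the list of recursors for $C^\sharp$.
\end{df}

The list $A^\sharp$ is empty if $\ell(A)=0$, and otherwise its greatest level is $\ell(A)$. So the terms of $\LTT(k,j)$ need only the recursors of $\Lambda_k$.

\begin{lm}\label{lm:sub}
For terms $M,N$, and for $X$ a term or the name of a small proposition,
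\[ ([N/x]M)^\flat=[N^\flat/a_x]M^\flat,\qquad([N/x]X)^\sharp=[N^\flat/a_x,N^\sharp/x^\sharp]X^\sharp . \]
\end{lm}

\begin{pf}
The first equation is the substitution lemma for a model of T; recall that indices with the same values are identified. The second follows by induction on $X$.\qed
\end{pf}

\begin{df}[Satisfaction]
An \emph{object} of type $A$ is a pair $(n,\vec t\,)$, where $n$ is a number of $\MM$ and $\vec t$ is a list of admissible terms of sorts $A^\sharp$. A \emph{valuation} $v$ of $\Gamma$ assigns to each variable an object of its type. It acts on indices and terms by substituting for each $a_x$ and $x^\sharp$. By Lemma \ref{lm:adm},
\[ \val{M}v=(v(M^\flat),v(M^\sharp)) \]
is an object. We define $v\models\phi$ by:
\begin{itemize}
\item $v\models M=_KN$ iff $v(M^\flat)=v(N^\flat)$;
\item $v\models V(P)$ iff $v(P^\sharp)$ is true;
\item $\bot$ and $\supset$ have their classical meanings;
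\item $v\models\forall x{:}A.\phi$ iff $v[x:=b]\models\phi$ for every object $b$ of type $A$.
\end{itemize}
\end{df}

Call two objects \emph{convertible} if their numbers are equal and their terms are convertible. Induction on $\phi$ shows that satisfaction is unchanged when objects are replaced by convertible ones, and that
\begin{equation}\label{eq:sat}
v\models[N/x]\phi\quad\text{iff}\quad v[x:=\val{N}v]\models\phi .
\end{equation}

\subsection{Soundness and Conservativity}

\begin{thm}[Soundness]\label{thm:sound}
Let $\MM$ be a model of $\Ar(k,j)$ that is uniform if $j>k$ and bounded otherwise. The following hold for judgements derivable in $\LTT(k,j)$.
\begin{enumerate}
\item If $\Gamma\vdash M=N:A$, then $M^\flat=N^\flat$ and $M^\sharp\approx N^\sharp$. If $\Gamma\vdash P=Q$, then $P^\sharp\approx Q^\sharp$.
\item If $\Gamma\vdash\phi=\psi$, then the same valuations satisfy $\phi$ and $\psi$.
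\item If $\Gamma\vdash\Phi\Rightarrow\psi$, then every valuation that satisfies $\Phi$ satisfies $\psi$.
\end{enumerate}
\end{thm}

\begin{pf}
Each part is proved by induction on derivations.

1. The numerical parts are equal because they are values in an extensional model of T. For the set parts, the congruence rules hold because $\approx$ is a congruence and is preserved by substitution. The projection rules become identities. The computation rules for functions and sets follow by $\beta$-reduction and Lemma \ref{lm:sub}. With $f$ as in Definition \ref{df:sharp}, we have $f(0)^\sharp\approx L^\sharp$. Since $(\mathrm{s}N)^\flat=N^\flat+1$, we also have
\[ f(\mathrm{s}N)^\sharp\approx[N^\flat/a_x,\ f(N)^\flat/a_y,\ f(N)^\sharp/y^\sharp]M^\sharp=([N/x,f(N)/y]M)^\sharp . \]

2. The congruence rules follow from part 1, since the objects of a type depend only on its skeleton. The rules for $V$ follow from parts 1--3 of Lemma \ref{lm:truth}, since the objects of $T(K)$ are just the numbers.

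3. The rules of classical logic and of equality follow from (\ref{eq:sat}), and the conversion rule from part 2. For the $\eta$-rules, the object $\val{(\pi_1M,\pi_2M)}v$ equals $\val{M}v$. The object $\val{\lambda x{:}A.Mx}v$ is convertible with $\val{M}v$, by extensionality in the numerical part and by $\eta$-reduction in the set part.

It remains to treat $(\IndN)$. Given $v$ and an induction proposition $\phi$, we must show that induction holds for the class
\[ D=\{n\mid v[x:=n]\models\phi\} . \]

Suppose $j=0$. All the quantifiers of $\phi$ range over types of level 0, whose objects are just numbers. We may therefore define a standard term $\phi^\sharp$ by the clauses used for small propositions, with $V(P)^\sharp=P^\sharp$. By Lemma \ref{lm:truth}, a valuation $w$ satisfies $\phi$ iff $w(\phi^\sharp)$ is true. Part 4 of that lemma, applied to $v(\lambda a_x.\phi^\sharp)$, shows that $D$ is a set of $\MM$. So set induction applies.

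Suppose $j\ge1$. Then $\MM$ satisfies induction for all $\Lt$-formulas. Either $\MM$ is uniform, or all the quantifiers of $\phi$ range over types of level at most $k$. In both cases their ranges are $\Lt$-definable, by Lemma \ref{lm:adm}. Substitution into a fixed term is definable, and so is truth. By induction on $\phi$, the class $D$ is $\Lt$-definable with parameters, and so induction applies.\qed
\end{pf}

\paragraph{Proof of Theorem \ref{thm:main}}
One direction is Theorem \ref{thm:embed}. For the other, first let $k$ be finite, and suppose that $\Ar(k,j)$ does not prove $\phi$. We may take $\phi$ to be a sentence. Choose a model $\MM$ of $\Ar(k,j)+\neg\phi$. If $j>k$, it is uniform. If $j\le k$, we can choose it to be bounded, by compactness: any finitely many of the axioms $c>0,\ c>1,\dots$ and $\TR(\omega_k(c)+1)$ are satisfied by a large standard $c$.

Each object $(n,t)$ of type $\Set{\N}$ has an \emph{extension} $\{m\mid t\,m\text{ is true}\}$, which is a set of $\MM$ by Lemma \ref{lm:truth}. Each set $X$ of $\MM$ is the extension of $(0,\lambda a.\Z\,g(a))$, where $g$ vanishes exactly on $X$. The translations of $+$ and $\cdot$ denote the operations of $\MM$. By induction on $\Lt$-formulas $\psi$, it follows that $v\models\angles{\psi}$ iff $\psi$ holds in $\MM$ of the numbers and extensions given by $v$. Hence $\angles{\phi}$ is not satisfied. By Theorem \ref{thm:sound}, it is not provable.

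Finally, a derivation in $\LTT(\omega,j)$ lies in $\LTT(k,\min(j,k))$ for some finite $k\ge1$, and $\Ar(k,\min(j,k))\subseteq\Ar(\omega,j)$.\qed

\begin{cor}
$\LTTW$ proves the consistency of $\ACA$, and so is strictly stronger than $\LTTO^*$. It proves neither $\Delta^1_1$ comprehension nor $\Sigma^1_1$ choice.
\end{cor}

\begin{pf}
Using $\TR(\omega)$, we can form the coded $\omega$-model of arithmetic sets and its full satisfaction relation. This proves $\ACA$ consistent. For the second statement, every $\omega$-model of either schema contains all the hyperarithmetic sets \cite[Section VIII.4]{simpson}. The $\omega$-model $\mathcal{S}_{\varepsilon_0}$ satisfies $\ACA+\TR({<}\varepsilon_0)$ and does not contain them all.\qed
\end{pf}

\paragraph{Remark}
The proof-theoretic ordinal of $(\Pi^0_1\text{-CA})_{<\varepsilon_0}$ is well known to be $\varphi_{\varepsilon_0}(0)$. Theorem \ref{thm:main} therefore also gives the value announced by Adams and Setzer.

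\section{Other Conservativity Results}

\subsection{$\ACAO^+$}

Let $\LTTO^+$ be $\LTTO$ with recursion over the single further type $\Set{\N}$. This system is considered in \cite[Section 6.3]{al} as a possible counterpart of $\ACAO^+$, with the suspicion that it is too strong. We can now identify it exactly.

\begin{thm}
The second order theorems of $\LTTO^+$ are those of $\ACAO+\TR({<}\omega^\omega)$. In particular, $\LTTO^+$ is not conservative over $\ACAO^+$.
\end{thm}

\begin{pf}
We have $\LTTO^+\subseteq\LTT(1,0)$, which gives the upper bound. For the lower bound, take $k=1$ and a fixed $m$ in the proof of Theorem \ref{thm:embed}, and use the full reading. The only recursion over a large type is then over $\Set{\N}$, and the induction in Claim 2 is on the small proposition $G_1$. So $\LTTO^+$ proves $\TR(\omega^m)$. Finally, $\mathcal{S}_\omega$ satisfies $\ACAO^+$ but not $\TR(\omega^2)$.\qed
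\end{pf}

\subsection{Enlarging the Universe}

If $U$ is closed under $\mathrm{Set}$, then the translation of every $\Lt$-formula is small. We obtain full second order comprehension, and conservativity fails, as Adams and Luo expected.

For an LTT $\mathrm{L}$, let $\mathrm{L}^\to$ be the result of adding terms $K\mathbin{\hat\to}L:U$ for $K,L:U$, with the congruence rule and the equation
\[ T(K\mathbin{\hat\to}L)=T(K)\to T(L) . \]
A set may now be defined by quantifying over $\N\to\N$ and higher function types. Recursion and propositional equality are also available at those types. However, nothing asserts that a set has a characteristic function. Contente and Maietti \cite{cm} stress the role of this lack of unique choice in keeping function types compatible with classical predicativity. Here it leads to conservativity.

\begin{thm}\label{thm:arrow}
Let $\mathrm{L}$ be $\LTTO$, $\LTTO^*$, or $\LTT(k,j)$ with $k,j\ge1$. Then $\mathrm{L}^\to$ has the same second order theorems as $\mathrm{L}$. In particular, $\LTTO^\to$, $(\LTTO^*)^\to$ and $\LTTW^\to$ are conservative over $\ACAO$, $\ACA$ and $\ACA+\TR({<}\varepsilon_0)$ respectively.
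\end{thm}

The small types can no longer all be interpreted as $\N$. We interpret them by partial equivalence relations instead, and keep the calculus of Section \ref{sec:calculus}. The proof is given in the Appendix.

\section{Conclusion}

We have determined the second order theorems of $\LTTW$ and of all the systems $\LTT(k,j)$. Recursion over types of level 0 adds nothing to $\ACAO$. Each further level adds one exponential to the lengths of the available hierarchies. For fixed $k$, the second order theorems depend on induction in only two ways: whether it may quantify over types of positive level, and whether it may quantify over types of level $k+1$.

Our proofs are model-theoretic, and we have not estimated how much the higher types shorten proofs of second order theorems. Nor have we treated $\LTT(k,j)^\to$ in general when $k=0$ or $j=0$.

\appendix
\section{Proof of Theorem \ref{thm:arrow}}

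Suppose that $\mathrm{L}$ does not prove the $\Lt$-sentence $\phi_0$. There are two cases.
\begin{description}
\item[Case I.] $\mathrm{L}$ is $\LTTO$ or $\LTTO^*$. Put $k=0$. By compactness, take a bounded model $\MM$ of $\ACAO+\neg\phi_0$ or of $\ACA+\neg\phi_0$ respectively.
\item[Case II.] $\mathrm{L}$ is $\LTT(k,j)$ with $k,j\ge1$. As in the proof of Theorem \ref{thm:main}, we may assume that $k$ is finite. Take a model $\MM$ of $\Ar(k,j)+\neg\phi_0$ that is uniform if $j>k$ and bounded otherwise.
\end{description}

\subsection*{The Interpretation}

For the numerical parts, we now use the closed untyped $\lambda$-terms of $\MM$ modulo $\beta$-conversion. We identify their classes with the numbers of $\MM$, by listing their least codes. Write $a\cdot b$ for application and $\bar n$ for the Church numeral of $n$. Fix $\lambda$-terms for pairing, the projections, successor, and primitive recursion on numerals.

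A \emph{type code} is a number of $\MM$ coding an expression built from $\N$, $\times$ and $\to$. Represent $\hat\N$ by the numeral of the code of $\N$. Represent $\hat\times$ and $\hat\to$ by $\lambda$-terms that compute the corresponding operations on numerals of codes. Define $M^\flat$ by erasing the types in $M$ and replacing set abstractions with $\bar0$. It is again an arithmetic function of the $a_x$, and it commutes with substitution.

For a type code $u$, define a partial equivalence relation $E_u$ by recursion on $u$:
\begin{itemize}
\item $a\,E_\N\,a'$ iff $a=a'=\bar n$ for some $n$;
\item $a\,E_{u\times w}\,a'$ iff the projections of $a$ and $a'$ are related by $E_u$ and $E_w$;
\item $a\,E_{u\to w}\,a'$ iff $b\,E_u\,b'$ implies $(a\cdot b)\,E_w\,(a'\cdot b')$.
\end{itemize}
In Case I, $\TR(c+1)$ provides these relations for all codes of depth at most $c$; let $\UU$ be the class of \emph{standard} codes. In Case II, $\TR(\omega)$ provides them for all codes; let $\UU$ be the class of all codes. In both cases $\UU$ is closed under $\times$ and $\to$. Moreover, $\MM$ contains a single function $\chi$ such that, for all $u\in\UU$,
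\[ \chi(\bar u,a,a')=0\quad\text{iff}\quad a\,E_u\,a' . \]

Define the set parts as in Definition \ref{df:sharp}, with the following changes:
\begin{align*}
(M\hat=_KN)^\sharp&=\Z\,\chi(K^\flat,M^\flat,N^\flat),\\
(\hat\forall x{:}K.P)^\sharp&=\forall\bigl(\lambda a_x.\ \Z\,\chi(K^\flat,a_x,a_x)\supset P^\sharp\bigr),\\
f(N)^\sharp&=\vec\R\ L^\sharp\ \bigl(\lambda b\,y^\sharp.\,[\bar b/a_x][f(x)^\flat/a_y]M^\sharp\bigr)\ \nu(N^\flat).
\end{align*}
Here $\nu(\bar n)=n$, and $\nu$ is $0$ elsewhere. Both sides of the new type equation have level 0. So induction on derivations still shows that equal types have the same lists of sorts, and that set parts are well sorted. Lemma \ref{lm:sub} holds as before.

Objects, valuations and $\val{M}v$ are defined as before. Objects of a product type have the evident projections. Objects of a function type are applied by $(a,\vec t\,)(b,\vec u)=(a\cdot b,\vec t\,b\,\vec u)$. An object $(b,\vec u)$ \emph{belongs to} an object $(a,t)$ of a set type if $t\,b\,\vec u$ is true. Define partial equivalence relations $\sim^v_A$ on objects as follows.
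\begin{itemize}
\item $\sim^v_\N$ is $E_\N$, and $\sim^v_U$ is equality on $\{\bar u\mid u\in\UU\}$.
\item $\sim^v_{T(K)}$ is $E_u$ if $\val{K}v=\bar u$ with $u\in\UU$, and is empty otherwise.
\item Objects of type $A\times B$ are related if their projections are.
\item Objects of type $A\to B$ are related if they take related arguments to related values.
\item Objects $z,z'$ of type $\Set{A}$ are related if, whenever $b\sim^v_Ab'$, the object $b$ belongs to $z$ iff $b'$ belongs to $z'$.
\end{itemize}
These relations respect convertibility. In the definition of satisfaction, interpret $=_K$ by $\sim^v_{T(K)}$, and let $\forall x{:}A$ range over the objects $b$ with $b\sim^v_Ab$. By Lemma \ref{lm:sub}, the relations commute with substitution, and (\ref{eq:sat}) still holds.

Write $v\sim_\Gamma v'$ if $v(x)\sim^v_Av'(x)$ for every $x:A$ in $\Gamma$. Call $A$ \emph{proper} in $\Gamma$ if, whenever $v\sim_\Gamma v'$ and $T(K)$ is one of the basic types from which $A$ is built, we have $\val{K}v=\val{K}v'=\bar u$ for some $u\in\UU$. In that case $\sim_A^v$ equals $\sim_A^{v'}$. It is also nonempty, as we see by using zeros, $\hat\N$, empty sets and constant functions. Call $\Gamma$ proper if each of its types is proper in the preceding part. Then $\sim_\Gamma$ is symmetric and transitive.

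\subsection*{Soundness}

We prove by induction on derivations in $\mathrm{L}^\to$ that the context $\Gamma$ is proper, and that the following hold whenever $v\sim_\Gamma v'$. A formation or typing judgement is read here as the corresponding reflexive equation.
\begin{enumerate}
\item If $\Gamma\vdash A=B$, then $A$ and $B$ are proper, and $\sim_A^v$ equals $\sim_B^{v'}$.
\item If $\Gamma\vdash M=N:A$, then $A$ is proper and $\val{M}v\sim_A^v\val{N}v'$.
\item If $\Gamma\vdash P=Q$, then $v(P^\sharp)$ is true iff $v'(Q^\sharp)$ is true.
\item If $\Gamma\vdash\phi=\psi$, then $v\models\phi$ iff $v'\models\psi$.
\item If $\Gamma\vdash\Phi\Rightarrow\psi$ and $v$ satisfies $\Phi$, then $v\models\psi$.
\end{enumerate}

\emph{Structural rules and types.} The structural rules follow from symmetry and transitivity of the relations. The rules for $U$ hold because $\UU$ is closed under the two operations, and the clauses for $E_u$ agree with those for $\sim$.

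\emph{Pairs, functions and sets.} The map $\val{\cdot}v$ commutes with projection and application. Applied to $b$, the object $\val{\lambda x{:}A.M}v$ gives an object convertible with $\val{M}v[x:=b]$. Likewise, $b$ belongs to $\val{\{x{:}A\mid P\}}v$ iff $v[x:=b](P^\sharp)$ is true. The introduction, elimination, congruence and computation rules now follow from the definition of $\sim$ and the substitution lemma. In the rule for $\lambda$, the codomain is proper in $\Gamma$ because it does not contain $x$ and $\sim^v_A$ is nonempty.

\emph{Propositions.} The rules for small propositions follow from Lemma \ref{lm:truth} and the property of $\chi$, since each $T(K)$ involved is proper. The formation and congruence rules for propositions, and the rules of classical logic, follow from the definition of satisfaction and (\ref{eq:sat}). Reflexivity follows from claim 2. Each of (subst) and the $\eta$-rules replaces an object by a related one. Each also has a premise stating that the proposition concerned is well formed, and claim 4 for that premise gives the conclusion.

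\emph{Recursion.} Consider the congruence rule for two recursions $f$ and $f'$ over $C$; the typing rule is the case $f=f'$. Put $v_n=v[x:=\bar n]$ and $v'_n=v'[x:=\bar n]$. It is enough to show
\[ \val{f(x)}v_n\ \sim_C^{v_n}\ \val{f'(x)}v'_n \]
for every number $n$ of $\MM$. The recursion equations hold at numerals up to convertibility. So the premises give this statement for $0$, and give the step from $n$ to $n+1$.

In Case I we have $C\equiv T(K)$. The statement then says that $\chi$ vanishes at arguments that are arithmetic functions of $n$, so set induction applies. In Case II we have $\ell(C)\le k$, and $\UU$ is a set. The statement is then $\Lt$-definable by Lemma \ref{lm:adm}, and $\MM$ satisfies full induction. The two computation rules follow from the typing statement just proved and the recursion equations.

\emph{Induction.} We must show that induction holds for $D=\{n\mid v[x:=\bar n]\models\phi\}$. For $\LTTO$ we have $\phi\equiv V(P)$, and $D$ is a set by Lemma \ref{lm:truth}. In Case II, the relations $\sim_A$ for the types quantified in $\phi$ are $\Lt$-definable by Lemma \ref{lm:adm}, and hence so is $D$.

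For $\LTTO^*$, a quantifier over $T(K)$ is a number quantifier restricted by $\chi$. By Lemma \ref{lm:truth}, every object of type $\Set{\N}$ is related to one of the form $(0,\lambda a.\Z\,g(a))$, with $g$ a function of $\MM$. Claim 4 is available for the subformulas of $\phi$, whose formation judgements occur earlier in the derivation. So each quantifier over $\Set{\N}$ may be replaced by a quantifier over $g$. Thus $D$ is $\Lt$-definable, and induction holds because $\MM\models\ACA$.

\medskip
This completes the proof of soundness. Assign to each object $(a,t)$ of type $\Set{\N}$ the extension $\{n\mid t\,\bar n\text{ is true}\}$. The extensions are exactly the sets of $\MM$. As in the proof of Theorem \ref{thm:main}, the translation of an $\Lt$-sentence is therefore satisfied iff the sentence holds in $\MM$. Hence $\mathrm{L}^\to$ does not prove $\phi_0$.\qed

\begin{thebibliography}{99}

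\bibitem{al} R. Adams and Z. Luo. Classical predicative logic-enriched type theories. \emph{Annals of Pure and Applied Logic} 161 (2010), 1315--1345. arXiv:0906.1726.

\bibitem{al:weyl} R. Adams and Z. Luo. Weyl's predicative classical mathematics as a logic-enriched type theory. \emph{ACM Transactions on Computational Logic} 11(2) (2010), article 11.

\bibitem{af} J. Avigad and S. Feferman. G\"odel's functional (`Dialectica') interpretation. In \emph{Handbook of Proof Theory}, Elsevier, 1998, 337--405.

\bibitem{avron} A. Avron. Weyl reexamined: `Das Kontinuum' 100 years later. \emph{Bulletin of Symbolic Logic} 26 (2020), 26--79.

\bibitem{barendregt} H. P. Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. Revised edition, North-Holland, 1984.

\bibitem{bw} A. Beckmann and A. Weiermann. Analyzing G\"odel's T via expanded head reduction trees. \emph{Mathematical Logic Quarterly} 46 (2000), 517--536.

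\bibitem{cm} M. Contente and M. E. Maietti. On the compatibility of constructive predicative mathematics with Weyl's classical predicativity. arXiv:2407.04161, 2024.

\bibitem{feferman} S. Feferman. Theories of finite type related to mathematical practice. In \emph{Handbook of Mathematical Logic}, North-Holland, 1977, 913--971.

\bibitem{hunter} J. Hunter. \emph{Higher-Order Reverse Topology}. PhD thesis, University of Wisconsin--Madison, 2008.

\bibitem{parsons} C. Parsons. On $n$-quantifier induction. \emph{Journal of Symbolic Logic} 37 (1972), 466--482.

\bibitem{simpson} S. G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\bibitem{tait} W. W. Tait. Infinitely long terms of transfinite type. In \emph{Formal Systems and Recursive Functions}, North-Holland, 1965, 176--185.

\bibitem{troelstra} A. S. Troelstra (ed.). \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}. Lecture Notes in Mathematics 344, Springer, 1973.

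\bibitem{weyl} H. Weyl. \emph{Das Kontinuum}. Veit, Leipzig, 1918.

\end{thebibliography}

\end{document}
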